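\documentclass[prd,aps,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\Tay}{\mathcal{T}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact phase rule and critical exponents of charged Kalb Ramond AdS black holes with Gauss-Bonnet and higher Lovelock couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, in every dimension $D\geq4$ and for Lovelock gravity of order at most $K$, how many spherical AdS black holes of fixed charge can coexist and which critical exponents can occur. The charge is carried by a field strength of rank $D-2$, which is dual to a Maxwell field and is the Kalb Ramond field in $D=5$. Among theories with a regular Einstein branch, $m\geq3$ black holes can coexist if and only if either $K\geq 2m-3$ and $D\geq 4m-4$, or $(K,D)=(2m-4,4m-6)$. A charged critical point with exponent $\delta$ exists if and only if $\delta\geq3$ is odd, $K\geq\delta-2$ and $D\geq2\delta-2$. At zero charge exactly one theory in each odd dimension $D\geq7$ exceeds this bound, and it has $\delta=D-2$. We compute the other thermodynamic exponents and show that their scaling laws hold in all dimensions. The bounds follow from a factorization of the equation of state, and all existence statements are proved analytically.
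\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Charged black holes in anti-de Sitter (AdS) space have a first order transition ending at a critical point, much like a van der Waals fluid \cite{cejm,km}. Higher curvature terms enrich this picture, and Lovelock gravity \cite{lovelock}, whose first correction is the Gauss-Bonnet term, allows their effect to be computed exactly. Choudhury and SenGupta \cite{cs} studied the five dimensional Gauss-Bonnet black hole with Kalb Ramond charge. At the divergences of its specific heat they obtained $\alpha=\beta=\gamma=\varphi=\psi=\frac12$ and $\delta=2$, values also found for other black holes \cite{br}. They questioned whether the scaling laws survive in other dimensions, and proposed an extension to field strengths of higher rank.

Since then many examples have been found. Gauss-Bonnet black holes have critical points with $\delta=3$ \cite{ccly}, and triple points that were found only in $D=6$ \cite{wl,fkms}. Cubic Lovelock gravity has triple points in $D=8$ \cite{fkms}. Wu, Yang and Wei \cite{wyw} found a spherical critical point with $\delta=5$ in $D=7$, and other non-standard exponents are known for hyperbolic horizons \cite{dkkm}. More than three phases can coexist in several theories \cite{twm,lm}. The closest work to ours is that of Wu and Mann \cite{wm}, who found numerically a quadruple point at Lovelock order $K=4$ in $D=10$ and a quintuple point at $K=6$ in $D=14$. Counting parameters, they argued that $m$ phases are possible when $K\geq2m-4$, and they left open whether fewer couplings could suffice. Bounds based on the number of terms in the equation of state (compare \cite{nlc}) do not settle this, since Descartes' rule allows $K+1$ phases.

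Here we solve both problems, the number of phases and the list of exponents, for all $K$ and $D$. We first set up the model and its free energy. We then factorize the equation of state and derive upper bounds on the number and multiplicity of its roots. Next we construct regular black holes which saturate every bound and are global minima of the free energy. The outcome is stated in Theorems \ref{phases} and \ref{classes}. In particular $K\geq2m-4$ is necessary, equality works only in $D=4m-6$, and no $m$-tuple point exists in the next dimension $D=4m-5$ at any order.

\section{\bf Lovelock model with a Kalb Ramond type field in a $D$-dimensional spacetime}

Throughout, $D\geq4$, $n=D-2$, $N=D-1$ and $1\leq K\leq N/2$. The action is
\be
I=\frac{1}{16\pi G}\int d^Dx\sqrt{-g}\left[\sum_{k=0}^{K}\frac{(D-2k-1)!}{(D-3)!}\,a_k\,{\cal L}_k-\frac{1}{2\,n!}{\cal H}_{A_1\dots A_n}{\cal H}^{A_1\dots A_n}\right].
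\ee
Here ${\cal L}_0=1$, ${\cal L}_1=R$, ${\cal L}_2$ is the Gauss-Bonnet density, and ${\cal L}_k$ is the $k$-th Euler density. The closed $n$-form ${\cal H}$ is Hodge dual to a Maxwell field, so everything below also applies at fixed electric charge. A common positive factor can be absorbed in $G$ and ${\cal H}$, and we therefore do not normalize $a_1$. The couplings enter through
\be
W(y)=\sum_{k=0}^K a_ky^k .
\ee
We call the theory {\it admissible} if there is $y_0<0$ such that
\be\label{adm}
W(y_0)=0,\qquad \frac{dW}{dy}>0\quad\hbox{for all } y\geq y_0 .
\ee
This says that there is a ghost-free AdS vacuum whose branch of solutions reaches horizons of every size \cite{bd,ce}. It includes the usual setting of non-negative couplings below the maximal pressure \cite{fkms,wm}. It implies $a_0,a_1>0$ and $a_K\geq0$. We allow $a_K=0$, so $K$ is an upper limit on the order. When $a_K>0$, admissibility is preserved by small changes of $a_0,\dots,a_K$.

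\section{\bf Metric function, Killing horizon and free energy}

Take
\be
ds^2=-h(r)dt^2+\frac{dr^2}{h(r)}+r^2d\Omega_n^2,\qquad {\cal H}=\sqrt{2n(n-1)}\;q\;{\rm vol}(S^n).
\ee
The field equations reduce to \cite{bd,wheeler,cai,fkms}
\be\label{metric}
W\!\left(\frac{1-h}{r^2}\right)=\frac{M}{r^{N}}-\frac{q^2}{r^{2n}} .
\ee
The metric function of \cite{cs} is the case $D=5$, $K=2$, with $a_0=-\Lambda_{(5)}/6M_{(5)}^3$, $a_1=1$, $a_2=2\alpha_{(5)}/M_{(5)}^2$ and $q=4Q_{KR}$.

Dropping the common factor $n\,{\rm Vol}(S^n)/16\pi G$, the mass and entropy of a black hole of horizon radius $r$ are \cite{cai,fkms}
\be
M(r)=r^NW(r^{-2})+\frac{q^2}{r^{n-1}},\qquad S(r)=4\pi\sum_{k=1}^K\frac{k\,a_k}{D-2k}\,r^{D-2k}.
\ee
Its Hawking temperature is $T_H=\partial_rM/\partial_rS$, and the potential conjugate to $q$ is $\Phi=2q/r^{n-1}$. In an admissible theory $\partial_rS>0$ and $S>0$. At fixed charge, couplings and bath temperature $T>0$, the free energy is
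\be\label{free}
F(r)=M(r)-TS(r),\qquad \partial_rF=(T_H-T)\,\partial_rS .
\ee

A {\it phase} is a local minimum of $F$ on $r>0$. An {\it $m$-tuple point} is a choice of parameters for which $F$ has $m$ distinct global minima. A {\it critical point of order $\delta$} is a local minimum at which $\partial_rF$ has a zero of order $\delta>1$; necessarily $\delta$ is odd. We call it {\it stable} if the minimum is global.

In an admissible theory every global minimum $r_H$ is the outer horizon of a regular, asymptotically AdS solution. Indeed, the right side of (\ref{metric}) is positive for $r\geq r_H$ and tends to zero. By (\ref{adm}), $(1-h)/r^2$ is then smooth and tends to $y_0$. Moreover $M(r)-M(r_H)\geq T[S(r)-S(r_H)]>0$ for $r>r_H$, which is equivalent to $h>0$.

\section{\bf Factorization of the equation of state and bounds on its roots}

Choose the unit of length so that $2\pi T=1$, and put
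\be
x=1/r,\qquad y=x^2,\qquad c=(n-1)q^2 .
\ee
We regard functions interchangeably as functions of $x$ or of $y$. {\it A prime denotes $\partial_x$, while $f^{(k)}$ denotes $\partial_y^kf$.} Equation (\ref{free}) becomes
\be\label{eos}
\partial_rF=r^n g(x),\qquad g=LW-c\,x^{2n},\qquad L=N-(1+x)\partial_x .
\ee
Let $Z(f)$ be the number of zeros of $f$ on $x>0$, counted with multiplicity. If $a_0>0$ and $c>0$, then $g(0)>0$ and $g(\infty)<0$, so $Z(g)$ is odd.

\subsection{\bf Factorization}\label{fact}

The polynomial $LW$ contains both even and odd powers of $x$. The operator
\be
\Lt=n+(1-x)\partial_x
\ee
removes all the odd powers at once, because
\be\label{LL}
\Lt L=nN-2nx\,\partial_x-(1-x^2)\partial_x^2,\qquad
\Lt L\,y^k=(N-2k)(n-2k)\,y^k-2k(2k-1)\,y^{k-1}.
\ee
Thus $E:=\Lt LW$ is a polynomial in $y$ of degree less than
\be
\kappa=\begin{cases}K, & D=2K+1\ \hbox{or}\ 2K+2,\\ K+1, & D\geq2K+3.\end{cases}
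\ee
Note that $2\kappa\leq n+1$ and $\kappa<n$. The solutions of $\Lt Lf=0$ are spanned by $u=(1+x)^N$ and $\bar u=(1-x)^N$, and $Lu=0$. Hence $E$ vanishes identically only when $W$ is a multiple of
\be\label{W0}
W_0=\frac{u+\bar u}{2}=\sum_{k}\binom{N}{2k}y^k,\qquad LW_0=N(1-x)^n .
\ee
Since $W_0(-\tan^2\theta)=\cos N\theta/\cos^N\theta$, all zeros of $W_0$ are negative and simple, and $W_0$ is admissible.

Now define
\be\label{rho}
\rho:=\Lt g=E-c\lambda,\qquad \lambda:=\Lt x^{2n}=n\,x^{2n-1}(2-x).
\ee
For $0\leq k\leq\kappa$ we have
\be\label{lam}
\lambda^{(k)}=\frac{n\cdot n!}{(n-k)!}\,x^{2n-2k-1}(x_k-x),\qquad x_k=2\prod_{i=n-k+1}^{n}\Big(1-\frac1{2i}\Big)>1 .
\ee
The inequality holds because the sum of $1/2i$ over these $i$ is less than $1/2$. For $c>0$, therefore, $\rho^{(\kappa)}=-c\lambda^{(\kappa)}$ has exactly one positive zero, and Rolle's theorem gives $Z(\rho)\leq\kappa+1$. For $c=0$ and $E\not\equiv0$ we have $Z(\rho)\leq\kappa-1$.

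To return to $g$ we use
\be\label{rolle}
\left(\frac{g}{(x-1)^n}\right)'=-\frac{\rho}{(x-1)^{n+1}} .
\ee
On each of $(0,1)$ and $(1,\infty)$, $g$ has at most one zero more than $\rho$. At $x=1$, the identity $\Lt(x-1)^j=(n-j)(x-1)^j$ shows that the order of $g$ is at most that of $\rho$, with equality if the latter is less than $n$. We obtain
\be\label{first}
\begin{array}{lll}
c>0: & Z(g)\leq\kappa+3,\quad & \hbox{each zero has order at most }\kappa+2;\\[2pt]
c=0,\ E\not\equiv0:\quad & Z(g)\leq\kappa+1, & \hbox{each zero has order at most }\kappa .
\end{array}
\ee
For $c>0$ and $D\neq2K+2$ two of these zeros are spurious. The next two subsections remove them.

\subsection{\bf A convexity property of the charge term}

We first compare derivatives in $x$ and in $y$. For $j\geq2$ and $s>0$,
\be\label{power}
\partial_y^{\,j}(x-s)^{2j-2}=C\,y^{\frac12-j}(y-s^2)^{j-2},\qquad C=C(j,s)>0 .
\ee
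Indeed, $\partial_y^j$ kills the even powers of $x$ and turns the odd ones into $y^{1/2-j}$ times a polynomial in $y$ of degree at most $j-2$. The result must vanish to order exactly $j-2$ at $y=s^2$ and be positive just beyond, which fixes its form. Taylor's formula with integral remainder then gives the following property, which is trivial for $j=1$:
\begin{quote}
(P) Let $t\geq0$. If $\partial_x^if(t)=0$ for $i\leq2j-2$, and $\partial_x^{2j-1}f>0$ for $x>t$, then $f^{(j)}>0$ for $x>t$.
\end{quote}
Since $n-1\geq2\kappa-2$, either (\ref{power}) or (P) shows that $\partial_y^\kappa(x-t)^{n-1}>0$ for $x>t>0$.

For $x>1$ and $0\leq k<\kappa$ define the convergent, positive integrals
\be
J_k(x)=\frac1{k!}\int_x^\infty\frac{(s^2-x^2)^k}{(s-1)^{n+1}}\,ds .
\ee
They satisfy $J_0'=-(x-1)^{-n-1}$ and $J_{k}'=-2xJ_{k-1}$. They diverge as $x\to1^+$ and are $O(x^{2k-n})$ at infinity. Introduce the differential operator of order $\kappa$
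\be\label{Delta}
\Delta[f]=\frac{f}{(x-1)^n}-\sum_{k<\kappa}J_k\,(\Lt f)^{(k)},\qquad\hbox{so that}\qquad \Delta[f]'=-2xJ_{\kappa-1}(\Lt f)^{(\kappa)} .
\ee
The second formula follows from (\ref{rolle}) by telescoping. If $f$ is a polynomial in $x$ of degree at most $n$, then $\Lt f$ has degree less than $n$, and $\Delta[f]$ tends at infinity to the coefficient of $x^n$ in $f$. In particular $\Delta[LW]$ is the constant
\be\label{ell}
\ell=\begin{cases}-2Ka_K, & D=2K+1,\\ a_K, & D=2K+2,\\ 0, & D\geq2K+3.\end{cases}
\ee

For the charge term we use the beta integral
\be
x^{2n}=n\binom{2n}{n}\int_0^x(x-t)^n\,t^{n-1}dt,\qquad\hbox{and}\qquad \Lt(x-t)^n=n(1-t)(x-t)^{n-1}.
\ee
As $\kappa<n$, we may apply $\Delta$ under the integral. For $t\leq1$, $\Delta[(x-t)^n]$ is non-increasing in $x$ and tends to $1$, so it is at least $1$. For $t>1$ it vanishes at $x=t$ and then increases, so it is non-negative. Consequently
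\be\label{key}
\Delta[x^{2n}]\geq\binom{2n}{n}\qquad\hbox{for all }x>1 .
\ee

\subsection{\bf Refined count of the roots}

Assume that $c>0$ and $\ell<c\binom{2n}{n}$. We use a chain of generalized derivatives, as in the theory of Chebyshev systems \cite{ks}, joined across the singular point $x=1$. On $x>1$ put
\be
g_0=\frac{g}{(x-1)^n},\qquad g_{k+1}=g_k-J_k\rho^{(k)} .
\ee
For $k<\kappa$, induction gives
\be\label{chain}
g_k'=\rho^{(k)}J_k',\qquad \left(\frac{g_k}{J_k}\right)'=\frac{-J_k'}{J_k^2}\,g_{k+1}.
\ee
Define $H_k=\rho^{(k)}$ on $0<x\leq1$. On $x>1$ define $H_k=g_k/J_k$ for $k<\kappa$, and $H_\kappa=g_\kappa=\Delta[g]$. These functions have three properties.
\begin{itemize}
\item For $k<\kappa$, $H_k$ is continuous at $x=1$, by l'H\^opital's rule and (\ref{chain}).
\item Away from $x=1$, $H_k'$ is a smooth positive function times $H_{k+1}$.
\item $H_\kappa<0$ everywhere, by (\ref{lam}) for $x\leq1$ and by (\ref{key}) for $x>1$.
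\end{itemize}

Count a zero of $H_k$ at $x=1$ with its multiplicity as a zero of $\rho^{(k)}$. A zero of $H_k$ of order $j$ is then a zero of $H_{k+1}$ of order $j-1$. Between two zeros $H_k$ has an extremum, and $H_{k+1}$ vanishes there. This remains true if the extremum is at $x=1$, since otherwise $H_{k+1}$ would have one sign nearby and $H_k$ would be strictly monotone. Hence $Z(H_k)\leq Z(H_{k+1})+1$, and $Z(H_0)\leq\kappa$.

On $[1,\infty)$, $g$ has no more zeros than $H_0$, and on $(0,1)$ it has at most one more. We have proved
\be\label{second}
c>0,\quad \ell<c\binom{2n}{n}\quad\Longrightarrow\quad Z(g)\leq\kappa+1,\ \hbox{ with at most $\kappa$ zeros in }[1,\infty).
\ee

\subsection{\bf Bounds on the number of phases and on the critical order}

If $F$ has $m$ local minima then $Z(g)\geq2m-1$. For $c>0$, equations (\ref{first}), (\ref{ell}) and (\ref{second}) give
\be\label{bounds}
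\begin{array}{llll}
D=2K+1,\ a_K\geq0:\quad & Z(g)\leq K+1,\quad & m\leq\lfloor K/2\rfloor+1,\quad & \delta\leq K+1;\\[2pt]
D=2K+2: & Z(g)\leq K+3, & m\leq\lfloor K/2\rfloor+2, & \delta\leq K+2;\\[2pt]
D\geq2K+3: & Z(g)\leq K+2, & m\leq\lfloor (K+3)/2\rfloor,\quad & \delta\leq K+2.
\end{array}
\ee
By (\ref{first}) the same bounds hold at $c=0$ unless $W\propto W_0$, in which case $F$ has a single stationary point. The only assumption on the couplings is $a_K\geq0$ in the first line. Without it, the bounds of the second line still apply in $D=2K+1$.

\section{\bf Black holes which saturate the bounds}

We write $\Tay_k[f;y_1]$ for the Taylor polynomial of $f$ in the variable $y$, of degree $k$, at $y_1$.

\subsection{\bf Splitting of degenerate minima}\label{split}

We need the standard unfolding argument of singularity theory \cite{agv}. Let ${\cal V}$ be the linear space spanned by the constants and by the functions $F$ for all real $(a_0,\dots,a_K,c)$. Consider an admissible theory with $a_K,c>0$ in which $F-\min F$ has zeros $r_i$ of orders $2m_i$. Suppose that the functionals
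\be\label{jets}
f\mapsto\partial_r^jf(r_i),\qquad 0\leq j\leq2m_i-2,
\ee
are linearly independent on ${\cal V}$.

By Weierstrass preparation, near $r_i$ every nearby element of ${\cal V}$ is a positive function times a monic polynomial $P_i$ of degree $2m_i$. Shift the variable to remove the subleading term of $P_i$; this changes the other coefficients only at second order. The differentials of these coefficients are related to (\ref{jets}) by an invertible triangular matrix. So the coefficients can be given any sufficiently small values. Away from the $r_i$ the function stays positive, because $a_0,c>0$ make it grow at both ends.

Choosing non-negative $P_i$ with distinct double zeros, we obtain admissible $m$-tuple points for every $m\leq\sum_im_i$. If the original couplings were all positive, they remain so.

One case of independence will be used twice. For $W=(y-1)^i$ with $1\leq i\leq K$, $LW$ has a zero of order exactly $i-1$ at $x=1$. Hence {\it the derivatives of orders $0,\dots,K$ at $r=1$, or at any one point near $r=1$, are independent on ${\cal V}$.}

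\subsection{\bf A positivity test in $D=2K+2$}\label{test}

Here $n=2K$ and $N=2K+1$. Put $A=1+x$ and $B=1-x$. A polynomial in $x$ of degree at most $d$ can be written uniquely as $\sum p_iA^{d-i}B^i$; let $\|p\|_d=\sum|p_i|$. Then
\be
\|p\tilde p\|_{d+e}\leq\|p\|_d\|\tilde p\|_e,\qquad \|1\|_1=1,\qquad \|y-s\|_2=\max(1,s)\quad(s\geq0).
\ee
Write $W=\sum_{i=0}^Nb_iA^{N-i}B^i$, where $b_i=b_{N-i}$ because $W$ is even, and define
\be
\mu(W)=b_0-\sum_{i=1}^K|b_i|,\qquad\hbox{so that}\qquad\mu(W+\widetilde W)\geq\mu(W)+\mu(\widetilde W).
\ee
We have $\cos^N\!\theta\;W(-\tan^2\theta)=2\sum_{i=0}^Kb_i\cos(N-2i)\theta$. If $\mu(W)>0$, this has sign $(-1)^j$ at $\theta=j\pi/N$ for $j=0,\dots,K$. Then $W$ has $K$ simple negative zeros and $W(0)>0$, so {\it $W$ is admissible and all its couplings are positive}. This is a known test for self-reciprocal polynomials \cite{ll}.

For $i+j=N$ one finds $L(A^jB^i)=2iA^jB^{i-1}$ and $\Lt L(A^jB^i)=4ijA^{j-1}B^{i-1}$. Since $a_K$ is the coefficient of $x^n$ in $LW$,
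\be
a_K=2Nb_0+2\sum_{i=1}^K(-1)^i(N-2i)b_i,\qquad \|E\|_{N-2}=8\sum_{i=1}^Ki(N-i)|b_i| .
\ee
Therefore
\be\label{margin}
2N\mu(W)\geq a_K-4\sum_{i=1}^K(N-i)|b_i|\geq a_K-\tfrac12\|E\|_{N-2}.
\ee

Let $y_*=x_K^2>1$ and $0<y_1\leq y_*$. Differentiating with respect to $y_1$ shows that
\be
\Tay_{K-1}[\lambda;y_1]=\int_0^{y_1}\lambda^{(K)}(s)\,\frac{(y-s)^{K-1}}{(K-1)!}\,ds ,
\ee
where $s$ is a value of the variable $y$. By (\ref{lam}), $\lambda^{(K)}\geq0$ on $(0,y_*)$ and $x_{K-1}/x_K=(n+2)/(n+1)$. Hence
\be
\|\Tay_{K-1}[\lambda;y_1]\|_{N-2}\leq\frac{y_*^{K-1}\lambda^{(K-1)}(y_*)}{(K-1)!}=\frac{n}{n+1}\binom{n}{K-1}y_*^{\,n}<\binom nK y_*^{\,n}.
\ee
The product in (\ref{lam}) gives $2\binom{2n}{n}=2^nx_K\binom nK$. The inequality $(1-\frac1{2i})^2\leq\frac{3i-2}{3i+1}$ telescopes to $y_*/2\leq1+\frac1{6K+1}$. So
\be
\frac{\binom nK y_*^{\,n}}{2\binom{2n}{n}}=\frac{(y_*/2)^{n-1/2}}{\sqrt2}<\frac{e^{1/3}}{\sqrt2}<1 .
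\ee
Together with (\ref{margin}) this proves, for $c>0$ and $0<y_1\leq y_*$,
\be\label{crit}
E=c\,\Tay_{K-1}[\lambda;y_1],\quad a_K\geq c\binom{2n}{n}\quad\Longrightarrow\quad\mu(W)>0 .
\ee

\subsection{\bf Odd $K$ and $D\geq2K+2$}\label{odd}

We construct a stable critical point of order $K+2$. Let
\be
v=(1+x)^N\int_0^x\frac{s^{2n}\,ds}{(1+s)^{N+1}},\qquad Lv=-x^{2n},\qquad v=O(x^{2n+1}).
\ee
Differentiation gives $(1+x)\partial_x^{j+1}v-(N-j)\partial_x^jv=\partial_x^jx^{2n}$. Integrating from $x=0$ shows that $\partial_x^jv>0$ for $x>0$ and $j\leq2n$. By (P), $v^{(K+1)}>0$.

Consider the ratio $u^{(K+1)}/v^{(K+1)}$. Near $y=0$ the term $N\sqrt y$ of $u$ dominates, and the ratio is negative because $K$ is odd. At large $y$ we have $u\sim y^{N/2}$ and $v\sim y^n/(n-1)$, with $K<N/2<n$. These relations may be differentiated, as $v$ is a polynomial plus a multiple of $u\log(1+x)$. So the ratio is eventually positive and tends to zero. It therefore has a positive global maximum, at some $y_c=x_c^2$. Define
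\be\label{constr}
c=\max_{y>0}\frac{u^{(K+1)}}{v^{(K+1)}},\qquad \omega=u-cv,\qquad W=\Tay_K[\omega;y_c].
\ee
Then $\omega^{(K+1)}\leq0$ everywhere, and $\omega^{(K+1)}=\omega^{(K+2)}=0$ at $y_c$. Thus $g=L(W-\omega)$ has a zero of order at least $K+2$ at $x_c$.

Since $K+1$ is even, Taylor's theorem gives $W\geq\omega$ for $y\geq0$, so $a_0\geq1$. Hence $Z(g)$ is odd, and by (\ref{bounds}) it equals $K+2$. The point $r_c=1/x_c$ is therefore the only stationary point of $F$, and is its global minimum. It remains to prove admissibility.

\medskip
\noindent\underline{\bf Case I}: $D=2K+2$. The function $\rho$ has a zero of order at least $K+1$ at $y_c$. This forces $x_c=x_K$ and $E=c\,\Tay_{K-1}[\lambda;y_*]$. Also $\Delta[g](x_c)=0$, so $a_K\geq c\binom{2n}{n}$ by (\ref{ell}) and (\ref{key}). By (\ref{crit}) the theory is admissible, with positive couplings.

\medskip
\noindent\underline{\bf Case II}: $D\geq2K+3$. By (\ref{second}), $g$ has at most $K+1$ zeros in $[1,\infty)$, so $y_c<1$. Differentiating $\Lt L\omega=c\lambda$ a total of $k$ times in $y$ gives
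\be
(N-2k)(n-2k)\,\omega^{(k)}=\big[(4k+2)(1-y)+4(n-k)y\big]\omega^{(k+1)}+4y(1-y)\,\omega^{(k+2)}+c\lambda^{(k)} .
\ee
At $y_c$ and for $k\leq K$, all coefficients and $\lambda^{(k)}$ are positive. Descending from $k=K$ we find $\omega^{(k)}(y_c)>0$ for all $k\leq K$. Hence $a_K>0$, and $W^{(1)}>0$ for $y\geq y_c$.

For $y\leq y_c$ write
\be
W=\Tay_K[\omega_1;y_c]-\Tay_K[\bar u;y_c],\qquad \omega_1=\omega+\bar u=2W_0-cv .
\ee
On $(0,1)$ the $y$-derivatives of $1-\sqrt y$ alternate strictly in sign, and so do those of its power $\bar u$. Thus $\Tay_K[\bar u;y_c]$ is positive and decreasing for $y\leq y_c$. Also $\omega_1^{(K+1)}(y_c)=\bar u^{(K+1)}(y_c)>0$.

This last inequality extends to all smaller $y$. The function $\sigma=xv'-Nv$ is $O(x^{2n+1})$ and has $\partial_x^N\sigma=x\,\partial_x^{N+1}v>0$. So all its $x$-derivatives of order at most $N$ are positive, and (P) gives
\be
\sigma^{(K+1)}=2y\,v^{(K+2)}-(N-2K-2)\,v^{(K+1)}>0 .
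\ee
Therefore $v^{(K+1)}/y^{N/2-K-1}$ increases. On the other hand $W_0^{(K+1)}/y^{N/2-K-1}$ is non-increasing, by (\ref{W0}). It follows that $\omega_1^{(K+1)}>0$ on $(0,y_c]$.

Extend $v$ by zero to $y<0$, which keeps it $C^{K+1}$, and let $y_-<0$ be the largest zero of $W_0$. As $W_0$ has only simple real zeros, all its derivatives are non-negative on $[y_-,\infty)$ and the first is positive. Integrating from $y_-$, we get $\omega_1^{(K+1)}\geq0$ and $\omega_1^{(1)}>0$ on $[y_-,y_c]$. Since $K$ is odd, Taylor's theorem gives on this interval
\be
\Tay_K[\omega_1;y_c]\leq\omega_1,\qquad \partial_y\Tay_K[\omega_1;y_c]\geq\omega_1^{(1)}>0 .
\ee
So $W^{(1)}>0$ on $[y_-,\infty)$, and $W(y_-)<\omega_1(y_-)=0<W(0)$. The theory is admissible.

\medskip
In both cases the functionals (\ref{jets}) are independent. To see this, suppose $\widetilde W$ has degree at most $K$ and $L\widetilde W$ vanishes to order $K+1$ at $x_c$. Since $(\widetilde W/u)'=-L\widetilde W/(1+x)^{N+1}$, the function $\widetilde W-Cu$ vanishes to order $K+2$ for some constant $C$. But $u^{(K+1)}(y_c)>0$, so $C=0$ and $\widetilde W=0$. The $K+1$ couplings therefore control $\partial_rF,\dots,\partial_r^{K+1}F$ at $r_c$, and the constant controls the value. Section \ref{split} now gives $(K+3)/2$ coexisting phases.

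In Case I the critical point obeys $2\pi T_cr_c=1/x_K$. For $D=4$ this is $2/3$, the Reissner-Nordstr\"om-AdS value \cite{cejm,km}. For the point with $\delta=5$ in $D=8$ it is $160/231$.

\subsection{\bf Even $K$ and $D=2K+2$}\label{even}

Here $\delta\leq K+1$, so splitting a single critical point would give one phase too few. We instead place a degenerate minimum between two ordinary ones of the same depth.

By (\ref{LL}) there is a unique polynomial $\widehat W$ of degree less than $K$ with $\Lt L\widehat W=\Tay_{K-1}[\lambda;1]$. By Section \ref{fact}, $\hat g=L\widehat W-x^{2n}$ has a zero of order exactly $K$ at $x=1$. By (\ref{second}), $\hat g<0$ for $x>1$. Hence
\be
R(r)=\int_1^rs^n\hat g(1/s)\,ds
\ee
is positive for $r<1$, diverges as $r\to0$, and has a zero of odd order $K+1$ at $r=1$.

Consider the theories $W=W_0+b(1-y)^K+c\widehat W$ with charge parameter $c>0$. Integrating (\ref{eos}) gives
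\be
F(r)-F(1)=(r-1)^N+bU+cR=U\,[\,b-\Theta_c(r)\,],
\ee
where
\be
U=(1+r)(r^2-1)^K\geq0,\qquad \Theta_c=\left(\frac{1-r}{1+r}\right)^{K+1}-c\,\frac RU .
\ee
The function $\Theta_c$ is analytic and vanishes at $r=1$. It tends to $-\infty$ as $r\to0$ and has a finite limit at infinity. Put
\be
b_-(c)=\sup_{0<r\leq1}\Theta_c,\qquad b_+(c)=\sup_{r\geq1}\Theta_c .
\ee
Both are finite and convex in $c>0$, hence continuous. We have $b_+>0$ because $\partial_r\Theta_c(1)>0$. As $c\to0$, $b_+\to0$ while $b_-$ stays bounded away from zero.

Let $c_0=N/\binom{2n}{n}$. For $b=0$ and $c>c_0$ we have $\ell=N<c\binom{2n}{n}$, and $g$ has a zero of order $K$ at $x=1$. By (\ref{second}), $g<0$ for $x>1$, so $\Theta_c\leq0$ for $r\leq1$. By continuity this also holds at $c_0$. As $\Theta_c$ is affine in $c$ and $\Theta_0\leq1$,
\be
b_-(c)\leq1-c/c_0\qquad(0<c\leq c_0).
\ee
The intermediate value theorem gives $c\in(0,c_0)$ with $b_-(c)=b_+(c)$. Take $b$ to be this common value, so that $0<b\leq1-c/c_0$. Now split
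\be
W=\Big[\Big(1-\frac c{c_0}\Big)W_0+b(1-y)^K\Big]+\Big[\frac c{c_0}W_0+c\widehat W\Big].
\ee
Since $(1-y)^K=(AB)^K(A+B)/2$, the first bracket has $\mu=(1-c/c_0-b)/2\geq0$. The second satisfies (\ref{crit}) with $y_1=1$. So $\mu(W)>0$, and the theory is admissible with positive couplings.

In particular $b-\Theta_c(\infty)=a_0>0$, so both suprema are attained, at points $r_-<1<r_+$. Thus $F$ has global minima at $r_-$, $1$ and $r_+$, and $F-F(1)$ vanishes to order $K$ at $r=1$. Together with the two intervening maxima, these account for all $K+3$ zeros of $g$ allowed by (\ref{bounds}). The minima at $r_\pm$ are therefore non-degenerate.

Finally, take a linear relation among the functionals (\ref{jets}) and test it on $U$ and $(r-1)^N$. The functionals at $r=1$ kill both. At $r_\pm$ the first function has equal signs and the second has opposite signs, so the coefficients of the evaluations at $r_\pm$ vanish. The remaining functionals are independent by Section \ref{split}. Splitting gives $K/2+2$ coexisting phases.

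\subsection{\bf The case $D=2K+1$}\label{cs}

Now $K\geq2$ and $n=2K-1>K$. We work near $W_0$, where all theories are admissible and have positive couplings.

For odd $K$, define $\widehat W$ and $\hat g$ as above and take $W=W_0+c\widehat W$ with small $c>0$. Then $g=N(1-x)^n+c\hat g$ has a zero of order $K$ at $x=1$.

For even $K$ and $t<1$, linear algebra gives a unit vector $(a_0,\dots,a_K,c)$ for which $g$ vanishes to order at least $K+1$ at $x=t$. In any limit as $t\to1$, $\rho$ vanishes to order at least $K+1$ at $y=1$, which forces $c=0$ and $E=0$. So for $t$ near $1$ we can rescale the vector to make $W$ close to $W_0$. Suppose that $c\leq0$. Then $\rho^{(K)}\geq0$ on $(0,1)$ and $\rho$ vanishes to order at least $K$ at $x=t$, so $\rho\geq0$ on $(0,1)$. By (\ref{rolle}), $g/(1-x)^n$ would be non-decreasing from $g(0)>0$ and could not vanish at $t$. Hence $c>0$.

In both cases $Z(g)$ is odd and at most $K+1$, so there are no further zeros. We have a stable critical point of order $2\lfloor K/2\rfloor+1$, at or near $r=1$. Section \ref{split} splits it into $\lfloor K/2\rfloor+1$ coexisting phases.

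\section{\bf Phase rule for charged Lovelock AdS black holes}

For even $K$ and $D\geq2K+3$, Section \ref{odd} applied at order $K-1$ gives $K/2+1$ phases. Every bound on $m$ in (\ref{bounds}) is therefore attained.

\begin{theorem}\label{phases}
In an admissible theory of order at most $K$ in $D$ dimensions, the number of phases at any temperature and charge is at most
\be
m(K,D)=\begin{cases}\lfloor K/2\rfloor+1, & D=2K+1,\\ \lfloor K/2\rfloor+2, & D=2K+2,\\ \lfloor (K+3)/2\rfloor, & D\geq2K+3.\end{cases}
\ee
For each $2\leq m\leq m(K,D)$, some such theory has an $m$-tuple point with $q\neq0$. For $D=2K+1$ and $D=2K+2$ all its couplings can be taken positive. For arbitrary real couplings and $q\neq0$, the number of phases never exceeds $\lfloor K/2\rfloor+2$.
\end{theorem}

Equivalently, for $m\geq3$ an $m$-tuple point exists in some admissible theory if and only if
\be\label{rule}
K\geq2m-3\ \hbox{ and }\ D\geq4m-4,\qquad\hbox{or}\qquad (K,D)=(2m-4,\,4m-6).
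\ee
The Gauss-Bonnet triple point in $D=6$ \cite{wl,fkms} and the points found in $D=10$ and $D=14$ \cite{wm} are the first three members of the second family. Each is optimal in both $K$ and $D$, which answers the question raised in \cite{wm}.

\section{\bf Critical exponents and scaling laws in arbitrary dimension}

\subsection{\bf Critical exponent $\delta$}

Let $r_c$ be a critical point of order $\delta$ with $q_c\neq0$. On the critical isotherm, (\ref{eos}) gives $q-q_c\propto(r-r_c)^\delta$, so that $|\Phi-\Phi_c|\propto|q-q_c|^{1/\delta}$. The order is thus the usual exponent $\delta$. At zero charge the same holds with the pressure $\propto a_0$ and the volume $\propto r^N$ in place of $q$ and $\Phi$.

Each line of (\ref{bounds}) implies $K\geq\delta-2$ and $D\geq2\delta-2$. Conversely, under these conditions Section \ref{odd} applies at order $\delta-2$. The only case not covered by (\ref{bounds}) is $c=0$ and $W\propto W_0$. There $\partial_rF\propto(r-1)^{D-2}$, which gives a minimum exactly when $D$ is odd. Restoring the unit of length, we have proved the following.

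\begin{theorem}\label{classes}
Some admissible theory of order at most $K$ in $D$ dimensions has a charged critical point of order $\delta$ if and only if $\delta\geq3$ is odd and
\be\label{delta}
K\geq\delta-2,\qquad D\geq2\delta-2 .
\ee
The critical point can then be chosen stable. Neutral critical points also obey (\ref{delta}), except in odd $D\geq7$ for the theory
\be\label{binomial}
\frac{a_k}{a_1}=\frac{\binom{D-1}{2k}}{\binom{D-1}{2}}\;r_c^{\,2k-2},\qquad 0\leq k\leq\frac{D-1}2,\qquad\hbox{at}\quad T=\frac1{2\pi r_c}.
\ee
There $F$ is proportional to $(r-r_c)^{D-1}$, and $\delta=D-2$.
\end{theorem}

No additive constant appears in the last statement, because $F(0)=a_K=1$ for $W_0$. For $D=7$ the exponent is the one found in \cite{wyw}. The theorem shows that it requires zero charge in that dimension, and that it begins an infinite sequence. Allowing all Lovelock terms, the two theorems give:
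\begin{center}
\begin{tabular}{l|ccccccccccc}
$D$ & ~4~ & ~5~ & ~6~ & ~7~ & ~8~ & ~9~ & 10 & 11 & 12 & 13 & 14\\ \hline
largest number of coexisting phases~ & 2 & 2 & 3 & 2 & 3 & 3 & 4 & 3 & 4 & 4 & 5\\
largest $\delta$ at nonzero charge & 3 & 3 & 3 & 3 & 5 & 5 & 5 & 5 & 7 & 7 & 7\\
$\delta$ of the neutral exception & -- & -- & -- & 5 & -- & 7 & -- & 9 & -- & 11 & --
\end{tabular}
\end{center}

\subsection{\bf Critical exponents $\alpha$, $\beta$, $\gamma$, $\varphi$ and $\psi$}

We take $q_c\neq0$ and use the definitions of \cite{cs}. At fixed $q=q_c$ they are
\be
C_q\propto|T-T_c|^{-\alpha},\qquad|\Phi-\Phi_c|\propto|T-T_c|^{\beta},\qquad(\partial\Phi/\partial q)_T\propto|T-T_c|^{-\gamma},
\ee
and at fixed $T=T_c$ they are $C_q\propto|q-q_c|^{-\varphi}$ and $|S-S_c|\propto|q-q_c|^{\psi}$.

Near the critical point, $T_H-T_c\simeq C_1(r-r_c)^\delta+C_2(q-q_c)$ with $C_1C_2\neq0$. Along either path the varied parameter therefore scales as $(r-r_c)^\delta$, while $S$ and $\Phi$ vary linearly in $r-r_c$. Both $C_q=T\partial_rS/\partial_rT_H$ and $(\partial\Phi/\partial q)_T$ diverge as $1/\partial_rT_H\propto(r-r_c)^{1-\delta}$. Hence
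\be\label{exps}
\alpha=\gamma=\varphi=1-\frac1\delta,\qquad\beta=\psi=\frac1\delta .
\ee

The calculation applies to a zero of $\partial_rF$ of any order $\delta\geq2$, and $\delta=2$ reproduces the values of \cite{cs}. A double zero, however, is an inflection of $F$. Those values therefore describe a spinodal, where a metastable branch ends. By Theorem \ref{classes}, every critical point of the five dimensional Kalb Ramond black hole has $\delta=3$, $\alpha=\gamma=\varphi=\frac23$ and $\beta=\psi=\frac13$.

\subsection{\bf Exponents along the coexistence curve}

Put $t=T-T_c$ and $z=x^{n-1}-x_c^{n-1}$, and expand $S=S_c+S_1z+S_2z^2+\dots$. Up to a positive factor, $dS/dz=-W'/x^{2n}$. The condition $g'(x_c)=0$ gives $(1+x)W''<nW'$ at $x_c$. As $W'>0$, this implies $xW''<2nW'$, so $S_2>0$. At fixed couplings we then have
\be
F={\rm const}+Cz^{\delta+1}[1+O(z)]-tS_2z^2[1+O(z)]+\eta z,\qquad \eta=q^2-q_c^2-tS_1,
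\ee
with $C>0$. For $t>0$ set $\epsilon=t^{1/(\delta-1)}$, $z=\epsilon\zeta$ and $\eta=\epsilon^\delta\hat\eta$. The rescaled free energy is $C\zeta^{\delta+1}-S_2\zeta^2+\hat\eta\zeta+O(\epsilon)$. At $\epsilon=\hat\eta=0$ it has two non-degenerate minima of equal depth, and the implicit function theorem continues them to a coexistence curve $\hat\eta=O(\epsilon)$. Along this curve $\partial_z^2F\propto t$. The jump of the potential and the susceptibility thus behave as
\be
\Phi_{\rm small}-\Phi_{\rm large}\propto t^{1/(\delta-1)},\qquad(\partial\Phi/\partial q)_T\propto t^{-1}.
\ee
For $\delta=3$ these are the van der Waals exponents, and for $\delta=5$ the mean field tricritical ones.

\subsection{\bf Thermodynamic scaling laws}

Substitution of (\ref{exps}) verifies, for every $\delta$, the six relations examined in \cite{cs}:
\be
\begin{array}{lll}
\alpha+2\beta+\gamma=2,\quad & \alpha+\beta(\delta+1)=2,\quad & (2-\alpha)(\delta\psi-1)+1=(1-\alpha)\delta,\\[2pt]
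\gamma=\beta(\delta-1), & \delta(\varphi+2\psi-1)=1,\quad & \gamma(\delta+1)=(2-\alpha)(\delta-1).
\end{array}
\ee
These laws hold in every dimension. The dimension only decides, through (\ref{delta}), which values of $\delta$ are available.

\section{Summary and outlook}

We have classified the coexistence and critical behaviour of spherical AdS black holes at fixed Kalb Ramond type charge, for all admissible Lovelock theories. The results are as follows.
\begin{itemize}
\item A first order operator turns the gravitational part of the equation of state into an even polynomial. This roughly halves the number of phases allowed by Descartes' rule.
\item The largest number of coexisting phases is $m(K,D)$ of Theorem \ref{phases}. An $m$-tuple point with $m\geq3$ exists exactly in $D=4m-6$ and in $D\geq4m-4$.
\item The charged universality classes in $D$ dimensions are exactly $\delta=3,5,\dots,2\lfloor D/4\rfloor+1$. The class $\delta$ first appears at Lovelock order $\delta-2$.
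\item The neutral theory (\ref{binomial}) has $\delta=D-2$ and is, up to scale, the only exception in each odd $D\geq7$.
\item At charged critical points the other thermodynamic exponents are fixed by $\delta$ and obey the scaling laws in all dimensions.
\end{itemize}

These statements concern static spherical black holes, and stability here means thermodynamic stability within that family. Coexisting Gauss-Bonnet black holes can be dynamically unstable \cite{alipour}, and finite Lovelock couplings are restricted by causality \cite{cemz}. We have not imposed these conditions, nor revisited the viscosity bounds of \cite{cs}. Further conditions can only lower the maxima found here, and it would be interesting to know by how much. We also leave open whether the bounds for $D\geq2K+3$ can always be reached with non-negative couplings alone.

\begin{thebibliography}{99}
\bibitem{cejm} A.~Chamblin, R.~Emparan, C.~V.~Johnson and R.~C.~Myers, Phys. Rev. D {\bf 60}, 064018 (1999); Phys. Rev. D {\bf 60}, 104026 (1999).
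\bibitem{km} D.~Kubiz\v{n}\'ak and R.~B.~Mann, JHEP {\bf 07}, 033 (2012), arXiv:1205.0559.
\bibitem{lovelock} D.~Lovelock, J. Math. Phys. {\bf 12}, 498 (1971).
\bibitem{cs} S.~Choudhury and S.~SenGupta, {\it Thermodynamics of Charged Kalb Ramond AdS black hole in presence of Gauss-Bonnet coupling}, arXiv preprint (June 2013).
\bibitem{br} R.~Banerjee and D.~Roychowdhury, Phys. Rev. D {\bf 85}, 044040 (2012).
\bibitem{ccly} R.-G.~Cai, L.-M.~Cao, L.~Li and R.-Q.~Yang, JHEP {\bf 09}, 005 (2013), arXiv:1306.6233.
\bibitem{wl} S.-W.~Wei and Y.-X.~Liu, Phys. Rev. D {\bf 90}, 044057 (2014), arXiv:1402.2837.
\bibitem{fkms} A.~M.~Frassino, D.~Kubiz\v{n}\'ak, R.~B.~Mann and F.~Simovic, JHEP {\bf 09}, 080 (2014), arXiv:1406.7015.
\bibitem{wyw} S.-P.~Wu, S.-J.~Yang and S.-W.~Wei, {\it Extended thermodynamical topology of black hole}, arXiv:2508.01614.
\bibitem{dkkm} B.~P.~Dolan, A.~Kostouki, D.~Kubiz\v{n}\'ak and R.~B.~Mann, Class. Quant. Grav. {\bf 31}, 242001 (2014), arXiv:1407.4783.
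\bibitem{twm} M.~Tavakoli, J.~Wu and R.~B.~Mann, JHEP {\bf 12}, 117 (2022), arXiv:2207.03505.
\bibitem{lm} M.~Lu and R.~B.~Mann, {\it Maxwell construction and multi-criticality in uncharged generalized quasi-topological black holes}, arXiv:2306.06733.
\bibitem{wm} J.~Wu and R.~B.~Mann, {\it Multicritical phase transitions in Lovelock AdS black holes}, arXiv:2212.08087.
\bibitem{nlc} M.~Nisse, Y.-K.~Lim and L.~Chang, {\it Black hole thermodynamic free energy as $A$-discriminants}, arXiv:2311.11801.
\bibitem{bd} D.~G.~Boulware and S.~Deser, Phys. Rev. Lett. {\bf 55}, 2656 (1985).
\bibitem{ce} X.~O.~Camanho and J.~D.~Edelstein, Class. Quant. Grav. {\bf 30}, 035009 (2013), arXiv:1103.3669.
\bibitem{wheeler} J.~T.~Wheeler, Nucl. Phys. B {\bf 273}, 732 (1986).
\bibitem{cai} R.-G.~Cai, Phys. Lett. B {\bf 582}, 237 (2004), arXiv:hep-th/0311240.
\bibitem{ks} S.~Karlin and W.~J.~Studden, {\it Tchebycheff Systems} (Interscience, 1966).
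\bibitem{agv} V.~I.~Arnold, S.~M.~Gusein-Zade and A.~N.~Varchenko, {\it Singularities of Differentiable Maps}, Vol.~I (Birkh\"auser, 1985).
\bibitem{ll} P.~Lakatos and L.~Losonczi, Publ. Math. Debrecen {\bf 65}, 409 (2004).
\bibitem{alipour} M.~R.~Alipour, {\it Linear mode stability of charged Gauss--Bonnet--AdS black holes along the triple line}, arXiv:2612.43325.
\bibitem{cemz} X.~O.~Camanho, J.~D.~Edelstein, J.~Maldacena and A.~Zhiboedov, JHEP {\bf 02}, 020 (2016), arXiv:1407.5597.
\end{thebibliography}

\end{document}
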